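# Sharp geometric linearisation of optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Between measures close to Lebesgue measure, the displacement of an optimal plan is locally close to the flux of a solution of an equation of $p'$-Laplace type. For rough measures the known error bounds have the form $\tau E+C(\tau)D$, where $E$ is the local transport cost and $D$ is the distance of the measures from Lebesgue measure. We determine the optimal error. In the natural quasi-distance it is $E^{1+2/p}+D$ for $1<p\le2$ and $E^{1+2/p}+E^{1-2/p}D^{2/p}$ for $p\ge2$. For the quadratic cost this is $E^2+D$. The proof covers all quasiuniformly convex costs, including shifted $p$-costs for every $1<p<\infty$, uniformly in the shift.

## 1. Introduction

### 1.1 Setting

Let $c:\mathbb R^d\to[0,\infty)$ be $C^1$, strictly convex and superlinear, with $c(0)=0$. Let $H=c^*$ be its conjugate and let $\omega(r)=\max_{|z|\le r}c(z)$. We use the cost $c(y-x)$ and write $W_c$ for the optimal transport cost.

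Let $\pi$ be a coupling of locally finite measures $\lambda,\mu$ whose support is $c$-cyclically monotone. Every optimal plan of finite cost qualifies. Fix a ball $U$ centred at $0$ with radius in $[4,5]$. Put $\kappa_\nu=\nu(U)/|U|$ and $\#_R=(B_R\times\mathbb R^d)\cup(\mathbb R^d\times B_R)$, and define
$$
E=\int_{\#_4}c(y-x)\,d\pi,\qquad 
D=\sum_{\nu\in\{\lambda,\mu\}}\Big(W_c(\nu\llcorner U,\kappa_\nu\,dx\llcorner U)+\omega(|\kappa_\nu-1|)\Big).
$$

A *harmonic field* on an open set is a field $v=\nabla H(\nabla\phi)$, with $\phi$ locally Lipschitz, such that $\operatorname{div}v=0$. We extend it by zero outside that set. Since $\lambda$ may be singular, we always take a Borel representative whose graph lies in the support of $(\mathrm{id},v)_\#dx$. For continuous functions of $v$, suprema and essential suprema over open sets then agree. If $v$ has a continuous representative, this is the one selected.

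Let $1<p<\infty$ and $V_p(a,b)=(|a|+|b|)^{p-2}|a-b|^2$. We call $c$ a *$p$-cost* if for some $\Lambda\ge1$
$$
(\nabla c(a)-\nabla c(b))\cdot(a-b)\ge\Lambda^{-1}V_p(a,b),\qquad
|\nabla c(a)-\nabla c(b)|\,|a-b|\le\Lambda V_p(a,b).\tag{1.1}
$$
The costs of Koch [K] satisfy (1.1). For them, $E$ and $D$ are comparable to his $E(4)$ and $D(4)$ when these are small.

### 1.2 Previous results

The harmonic approximation of optimal transport is due to Goldman and Otto [GO]. They treated the quadratic cost and densities uniformly close to $1$. For general measures, the best results I know have the following form. For each $\tau>0$, if $E+D\le\varepsilon(\tau)$, there is a field $v=\nabla H(\nabla\phi)$ of constant divergence with
$$
\int_{\#_1}c\big(y-x-v(x)\big)\,d\pi\le\tau E+C(\tau)D.\tag{1.2}
$$

* Goldman, Huesmann and Otto [GHO] proved this for the quadratic cost; see also [KO].
* Koch [K] proved it for $p$-costs. His Theorem 1.1 suppresses the dependence of the constant on $\tau$. The precise statement is his Theorem 7.1, which is (1.2).
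* Goldman, Koch and Trevisan [GKT, Theorem 3.4] extended the approximation to the shifted costs
$$c_{\bar b}(z)=c(z+\bar b)-c(\bar b)-\nabla c(\bar b)\cdot z\tag{1.3}$$
with $c=|z|^p/p$, uniformly for small $\bar b$. They work with $p\ge2$ and $d\ge3$, and expect the result to hold also for $1<p<2$.

### 1.3 New results

Set
$$
\Phi_p(E,D)=E^{1+2/p}+\begin{cases}D,&1<p\le2,\\ E^{1-2/p}D^{2/p},&p\ge2.\end{cases}
$$

**Theorem 1.** Let $d\ge1$, let $c$ be a $p$-cost, and let $E<\infty$. There is a harmonic field $v=\nabla c^*(\nabla\phi)$ on $B_{9/4}$ with $\sup|\nabla\phi|^{p'}\le CE$ and
$$
\int_{\#_2}V_p\big(y-x,v(x)\big)\,d\pi\le C\,\Phi_p(E,D),\qquad C=C(d,p,\Lambda).
$$
Moreover, with $\theta=\min(p/2,2/p)$,
$$
\int_{\#_2}|y-x-v(x)|^p\,d\pi\le C\big(E^{1+\min(1,2/p)}+E^{1-\theta}D^{\theta}\big).\tag{1.4}
$$

By Young's inequality, (1.4) implies (1.2) with $\varepsilon(\tau)\simeq\tau^{\max(1,p/2)}$ and $C(\tau)\simeq\tau^{1-1/\theta}$. A single divergence-free field works for all $\tau$. For $p=2$ the bound is $C(E^2+D)$, so $C(\tau)$ does not depend on $\tau$.

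The first bound of Theorem 1 is optimal, even if one allows arbitrary fields of constant divergence.

**Theorem 2.** Let $d\ge2$ and $c(z)=|z|^p$. There is $C=C(d,p)$ with the following property. For all $0\le D_0\le E_0\le1/C$ there is an optimal plan between compactly supported measures, with $E\le E_0$ and $D\le D_0$, such that every $v\in L^1(B_1;\mathbb R^d)$ of constant divergence satisfies
$$
\int_{B_1\times\mathbb R^d}V_p(y-x,v(x))\,d\pi\ge C^{-1}\Phi_p(E_0,D_0).
$$

I do not claim that (1.4) is optimal for $p\ne2$.

Theorem 1 follows from a more general result. Call $c$ *admissible* if there are $K\ge1$ and $0<\alpha\le1\le\beta$ such that
$$
V(a,b):=(\nabla c(a)-\nabla c(b))\cdot(a-b)\ge K^{-1}|\nabla c(a)-\nabla c(b)|\,|a-b|,\tag{A1}
$$
$$
|\nabla c(b)-\nabla c(a)|\le K\max(t^\alpha,t^\beta)\,|\nabla c(b')-\nabla c(a)|\quad\text{if }|b-a|\le t|b'-a|.\tag{A2}
$$
For $d\ge2$ these are the quasiuniformly convex functions of Kovalev and Maldonado [KM]; see [MM, §2]. They include $p$-costs, sums of costs with different exponents, and Orlicz costs $A(|z|)$ with $tA''(t)\simeq A'(t)$. The shift (1.3) preserves $K,\alpha,\beta$. We write $q=1+\alpha$.

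**Theorem 3.** Let $c$ be admissible. Suppose $E\le\omega(\varepsilon)$ and $D\le\omega(\delta)$, where $\varepsilon>0$ and $\delta\ge0$. There is a harmonic field $v$ on $B_{9/4}$ with $|v|\le C\varepsilon$ and
$$
\int_{\#_2}V\big(y-x,v(x)\big)\,d\pi\le C\,\mathcal E,\qquad 
\mathcal E:=\big(\varepsilon^2+(\delta/\varepsilon)^q\big)\,\omega(\varepsilon),
$$
where $C=C(d,K,\alpha,\beta)$. One can take $v=0$ unless $\delta<\varepsilon<1$.

**Corollary 4.** For every admissible cost, (1.2) holds whenever $E\le\omega(\varepsilon(\tau))$. The constants $\varepsilon(\tau)>0$ and $C(\tau)$ depend only on $\tau,d,K,\alpha,\beta$. In particular this applies to the shifted $p$-costs (1.3) for all $1<p<\infty$, with constants independent of $\bar b\in\mathbb R^d$.

This includes the subquadratic range not treated in [GKT].

### 1.4 Method

The earlier proofs solve a Neumann problem for the mass flux through a sphere, and lose accuracy when they regularise this flux. Our $\phi$ is different. It solves a Dirichlet problem whose datum is the time average of the Hopf–Lax evolution of the Kantorovich potential.

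We bound the error by a duality gap, in the spirit of Prager and Synge [PS], and compute that gap by an exact identity, (4.11) below. We also use McCann's displacement convexity [Mc], shifted Young functions as in Diening and Ettwein [DE], and the interior estimates of [MM, GM]. No boundary regularity is needed.

## 2. Preliminaries

In Sections 2–5, $c$ is admissible. The constants $C,N$, and those implicit in $\lesssim$ and $\simeq$, depend only on $d,K,\alpha,\beta$ and may change from line to line. We write $M$ for the Hardy–Littlewood maximal operator.

### 2.1 The cost

Define
$$
m_a(r)=\max_{|w|\le r}|\nabla c(a+w)-\nabla c(a)|,\qquad\omega_a(r)=r\,m_a(r),
$$
and let $F(b,\xi)=c(b)+H(\xi)-b\cdot\xi\ge0$ be the Fenchel gap. Recall that $H\in C^1$ and $\nabla H=(\nabla c)^{-1}$. From (A2) and the triangle inequality,
$$
\begin{gathered}
m_a(tr)\le K\max(t^\alpha,t^\beta)\,m_a(r),\qquad m_a(|b-a|)\simeq|\nabla c(b)-\nabla c(a)|,\\
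m_b(r)\le2m_a(r+|a-b|).
\end{gathered}\tag{2.1}
$$

**Lemma 5.** For all vectors $a,a',b$, all $r,s\ge0$ and all $\tau\in(0,1]$:

* (a) $F(b,\nabla c(a))\simeq V(a,b)\simeq\omega_a(|a-b|)$. In particular $c(a)\simeq H(\nabla c(a))\simeq\omega_0(|a|)\simeq\omega(|a|)$.
* (b) $V(a,b)\lesssim V(a,a')+V(a',b)$.
* (c) $r\,m_a(s)+s\,m_a(r)\lesssim\tau\,\omega_a(s)+\tau^{-N}\omega_a(r)$.
* (d) If $|a|\le|b|/2$, then $V(a,b)\simeq\omega(|b|)$.
* (e) $|H(\nabla c(b))-H(\nabla c(a))|\le\max(|a|,|b|)\,m_a(|a-b|)$.

*Proof.* (a) By (A1) and (2.1), $V(a,b)\simeq\omega_a(|a-b|)$. Insert this into
$$F(b,\nabla c(a))=\int_0^1V(a,a+t(b-a))\,\frac{dt}t.$$
For the last assertion use $c(a)=F(a,0)$ and $H(\nabla c(a))=F(0,\nabla c(a))$.

(b) By symmetry of $V$ we may assume $|a-a'|\ge|a-b|/2$. Now apply (a).

(c) If $r\le\tau^{1/\alpha}s$, both terms are $\lesssim\tau\omega_a(s)$. Otherwise both are at most $\omega_a(\tau^{-1/\alpha}r)$.

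(d) We have $V(a,b)\simeq\omega_b(|a-b|)\simeq\omega_b(|b|)\simeq V(0,b)$.

(e) This follows from the convexity of $H$. ∎

We use (a), (b) and (2.1) freely. The function $\omega$ is convex, so $\omega(tr)\le t\,\omega(r)$ for $t\le1$. We also have $\omega(tr)\lesssim\max(t^q,t^{1+\beta})\,\omega(r)$ for all $t>0$.

### 2.2 Interior estimates

Let $d\ge2$. By (A1), $\nabla H$ satisfies the same angle condition as $\nabla c$. By Kovalev's theorem [Ko] it is therefore quasiconformal. Thus $H\in W^{2,1}_{\rm loc}$, and the ratio of the extreme eigenvalues of $D^2H$ is bounded a.e. in terms of $K$; see [MM, §2].

Let $\tilde H\ge\tilde H(0)=0$ be a strictly convex $C^1$ integrand with these two properties, and let $\phi$ be a local minimiser of $\int\tilde H(\nabla\phi)$. We use two published results, whose constants depend only on $d$ and the eigenvalue ratio.

* [MM, Theorem 1.1]: $\phi$ is locally Lipschitz, and $\sup_{B_r}\tilde H(\nabla\phi)\lesssim r^{-d}\int_{B_{2r}}\tilde H(\nabla\phi)$ if $B_{2r}$ lies in the domain.
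* [GM, Theorem 1.4 of the arXiv version, with $m=2$ and $f=0$, rescaled]: the field $v=\nabla\tilde H(\nabla\phi)$ is in $W^{1,2}_{\rm loc}$, and if $B_{4r}$ lies in the domain then
$$\|\nabla v\|_{L^2(B_r)}\lesssim r^{-1}\|v\|_{L^2(B_{2r})}.\tag{2.2}$$

If $\phi$ locally minimises $\int H(\nabla\phi)$, then $\phi-\nabla c(a)\cdot x$ is a local minimiser for $\tilde H(\xi)=F(a,\nabla c(a)+\xi)$. Hence $v=\nabla H(\nabla\phi)$ is a harmonic field and
$$
\sup_{B_r}V(v,a)\lesssim r^{-d}\int_{B_{2r}}V(v,a)\qquad\text{for every }a\in\mathbb R^d.\tag{2.3}
$$
The balls may have any centre. For $d=1$, $v$ is constant and (2.2), (2.3) are trivial.

### 2.3 Two facts on transport

Call two pairs $(x,y)$ and $(\tilde x,\tilde y)$ *compatible* if
$$c(y-x)+c(\tilde y-\tilde x)\le c(y-\tilde x)+c(\tilde y-x).$$
The next lemma is a version, relative to an arbitrary vector $a$, of the argument behind the $L^\infty$ bounds in [GO, K, GKT].

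**Lemma 6.** Given a pair $(x,x+b)$ and $a\in\mathbb R^d$, there is a unit vector $n$ with the following property. For every $r>0$ and every compatible pair $(z,z+b')$ with $z\in B_r(x+2rn)$,
$$|b-a|\lesssim|b'-a|+r.$$
The same holds if instead $z+b'\in B_r(x+b-2rn)$.

*Proof.* Assume $b\ne a$ and write $\nabla c(b)-\nabla c(a)=Ln$ with $L>0$. Put $w=z-x$ in the first case and $w=(x+b)-(z+b')$ in the second. Then $|w|\le3r$ and $w\cdot n\ge r$. Compatibility and convexity give
$$
0\le c(b-w)-c(b)+c(b'+w)-c(b')\le\big(\nabla c(b'+w)-\nabla c(b-w)\big)\cdot w.
$$
Suppose $|b'-a|+3r\le t|b-a|$ with $t\le1$. By (A2), $\nabla c(b'+w)$ is within $Kt^\alpha L$ of $\nabla c(a)$, and $\nabla c(b-w)$ is within $Kt^\alpha L$ of $\nabla c(b)$. Thus $0\le Lr(6Kt^\alpha-1)$, so $t\gtrsim1$. ∎

The following is a form of displacement convexity [Mc]. We include the proof because $c$ is only $C^1$. From now on $X_t=(1-t)x+ty$.

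**Lemma 7.** Let $\gamma$ be an optimal plan between compactly supported measures $\rho_0,\rho_1$, and let $\rho_t=(X_t)_\#\gamma$ for $0<t<1$.

* If $\rho_0\le dx$, then $\rho_t\le(1-t)^{-d}dx$.
* If $\rho_1\le dx$, then $\rho_t\le t^{-d}dx$.
* If both hold, then $\rho_t\le dx$.

*Proof.* By time reversal we may assume $\rho_0\le dx$. The optimal plan is then unique [S, Theorem 1.17]. It is therefore the weak limit of the optimal plans for smooth costs with positive definite Hessian that converge locally uniformly to $c$. Upper bounds on densities pass to weak limits, so we may assume that $c$ is such a cost.

Then $\gamma$ is induced by $T=\mathrm{id}+\nabla H(\nabla u)$, where $u$ is locally semiconvex and $z\mapsto u(z)+c(T(x)-z)$ is minimal at $z=x$. By Alexandrov's theorem, $T$ is differentiable relative to a set of full measure, with
$$DT=(D^2c)^{-1}(D^2c+D^2u),\qquad D^2c+D^2u\ge0,$$
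where $D^2c$ is evaluated at $T(x)-x$. So $DT$ has nonnegative eigenvalues, and $T_t=(1-t)\,\mathrm{id}+tT$ satisfies
$$\det DT_t\ge\max\{(1-t)^d,(\det DT)^t\}.$$
This set is a countable union of sets on which $T$ is Lipschitz, so the area formula applies.

The map $T_t$ is injective. Indeed, suppose two compatible pairs satisfy $x+tb=z+tb'$. Then $c(b)+c(b')\le c((1-t)b+tb')+c(tb+(1-t)b')$, and strict convexity forces $b=b'$.

Hence $\int_{T_t^{-1}(A)}\det DT_t\le|A|$ for Borel sets $A$, which gives the first bound. If also $\rho_1\le dx$, then $\rho_0(A)\le|T(A)|\le\int_A\det DT$. So $\det DT_t\ge\rho_0^t\ge\rho_0$ a.e., which gives the third bound. ∎

## 3. The Hopf–Lax potential

We begin the proof of Theorem 3. Let $\varepsilon_0>0$ be a small constant. If $\delta\ge\varepsilon$ or $\varepsilon\ge\varepsilon_0$, then $\omega(\varepsilon)\lesssim\mathcal E$ and $v=0$ works. If $\delta=0$, we may replace it by $\varepsilon^{1+2/q}$. So we assume
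$$0<\delta<\varepsilon<\varepsilon_0,\qquad\text{and set }\ell=\varepsilon^{1/(d+2)}.$$
Let $S=\operatorname{spt}\pi\cap(\bar B_4\times\bar B_4)$.

**Lemma 8.** If $(x,y)\in\#_{3.9}$ is compatible with all pairs of $S$, then $|y-x|\lesssim\ell$.

*Proof.* We have $\omega(\varepsilon)/\omega(\ell)\le\varepsilon/\ell=\ell^{d+1}$. Apply Chebyshev's inequality to an optimal coupling of $\lambda\llcorner U$ and $\kappa_\lambda dx\llcorner U$. It shows that every ball $B\subset B_4$ of radius $\ell$ satisfies
$$\lambda(B)\ge\kappa_\lambda|B_{\ell/2}|-C\ell^{d+1}.$$
Likewise $\pi(\#_4\cap\{|y-x|>\ell\})\lesssim\ell^{d+1}$. So $B$ contains the starting point of a pair in $\operatorname{spt}\pi$ of length at most $\ell$. By the same argument for $\mu$, it contains the end point of such a pair. Now apply Lemma 6 with $a=0$ and $r=\ell$. ∎

### 3.1 Coupling to Lebesgue measure

The same proof applies with $\pi$ replaced by an optimal coupling of $\nu\llcorner U$ and $\kappa_\nu dx\llcorner U$, for $\nu=\lambda,\mu$. Dilate the second variable of these couplings by $\kappa_\nu^{1/d}=1+O(\delta)$. We obtain couplings $\gamma_0(dx,dx')$ and $\gamma_1(dy,dy')$ of $\lambda\llcorner U$ and $\mu\llcorner U$ with Lebesgue measure on the balls $\kappa_\nu^{1/d}U$.

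For $2\le s\le3.5$, glue them to $\pi$:
$$
\Sigma_s=\mathbf 1_{B_s}(x)\,\gamma_0(dx'|x)\,\pi(dx,dy)\,\gamma_1(dy'|y).
$$
By construction and Lemma 8:

* $\Sigma_s$ has mass $\lesssim1$, and $\Sigma_s$-a.e. the points $x',x,y,y'$ lie within $C\ell$ of each other.
* The $x'$-marginal and the $y'$-marginal of $\Sigma_s$ are at most $dx$, and they equal $dx$ on $B_{s-C\ell}$.
* The data are controlled by
$$\int\omega(|x-x'|+|y-y'|)\,d\Sigma_s\lesssim\omega(\delta).\tag{3.1}$$

### 3.2 Potentials

The set $S$ is $c$-cyclically monotone. By the Rockafellar–Rüschendorf theorem [S, §1.6], there are continuous functions $\psi_0,\psi_1$ on $\bar B_4$ with
$$
\psi_1(y)=\min_{x\in\bar B_4}\{\psi_0(x)+c(y-x)\},\qquad\psi_0(x)=\max_{y\in\bar B_4}\{\psi_1(y)-c(y-x)\},
$$
such that $G(x,y):=c(y-x)+\psi_0(x)-\psi_1(y)\ge0$ vanishes on $S$.

Call $(x,y)$ a *contact pair* if $G(x,y)=0$. Contact pairs are mutually compatible, and any plan concentrated on them is optimal. Every point of $\bar B_4$ is the starting point of a contact pair and the end point of one.

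By Lemma 8, contact pairs in $\#_{3.9}$ have length $\lesssim\ell$. Hence $\psi_0$ is $Cm_0(\ell)$-Lipschitz on $B_{3.9}$. Extend $\psi_0|_{B_{3.9}}$ to a function $u_0$ on $\mathbb R^d$ with the same Lipschitz constant, and set
$$
u_t(z)=\min_x\Big\{u_0(x)+t\,c\Big(\frac{z-x}t\Big)\Big\}\quad(0<t\le1),\qquad b_t=\nabla H(\nabla u_t)\quad(0\le t\le1).
$$
We use the standard properties of the Hopf–Lax formula [CS, Chapter 1]. The function $u$ is Lipschitz on $[0,1]\times\mathbb R^d$, it has the semigroup property, $\operatorname{Lip}u_t\le\operatorname{Lip}u_0$, and
$$\partial_tu+H(\nabla u)=0\quad\text{a.e.}\tag{3.2}$$
The Lipschitz bound and (2.1) give $|b_t|\lesssim\ell$. They also show that the minimum is attained within $C\ell$ of $z$. Consequently $u_1=\psi_1$ on $B_{3.8}$.

If $(x,x+b)\in\#_{3.7}$ is a contact pair and $t\in[0,1]$, then
$$
b_t(x+tb)=b\quad\text{whenever }u_t\text{ is differentiable at }x+tb.\tag{3.3}
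$$
For $t=0$ this holds because $u_0+c(x+b-\cdot)$ is minimal at $x$. For $t>0$ we have $u_t\le u_0(x)+tc((\cdot-x)/t)$. Equality holds at $x+tb$, because
$$u_0(x)+c(b)=u_1(x+b)\le u_t(x+tb)+(1-t)c(b).$$
This proves (3.3). In particular, $(z,z+b_0(z))$ and $(z-b_1(z),z)$ are contact pairs for a.e. $z\in B_3$.

**Lemma 9.** $\displaystyle\int_0^1\!\!\int_{B_3}H(\nabla u_t)\,dz\,dt\lesssim\omega(\varepsilon)$.

*Proof.* By (3.2) and the inequality $G(z-b_1(z),z+b_0(z))\ge0$,
$$
\int_0^1H(\nabla u_t)\,dt=u_0-u_1\le c(b_0+b_1)\lesssim\omega(|b_0|)+\omega(|b_1|)\quad\text{a.e. in }B_3.
$$
For $x'\in B_{3.4}$, let $f(x')$ be the conditional mean of $\omega(|x-x'|+|y-x|)$ given $x'$, under $\Sigma_{3.5}$. Set $f=0$ elsewhere. Then $\int f\lesssim\omega(\varepsilon)$.

Fix $z\in B_3$ with $b_0(z)\neq0$. Let $n$ be given by Lemma 6 for $(z,z+b_0(z))$ and $a=0$. Put $r=|b_0(z)|/C_1$ with $C_1$ a large constant. Consider a quadruple with $x'\in B_{r/2}(z+2rn)$. Either $|x-x'|\ge r/2$, or Lemma 6 gives $|b_0(z)|\lesssim|y-x|+r$. In both cases $|b_0(z)|\lesssim|x-x'|+|y-x|$.

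Thus $\omega(|b_0(z)|)\lesssim f$ a.e. on $B_{r/2}(z+2rn)$, and so $\omega(|b_0(z)|)\lesssim(M\sqrt f)^2(z)$. The $L^2$ maximal inequality gives $\int_{B_3}\omega(|b_0|)\lesssim\omega(\varepsilon)$. The argument for $b_1$ is the same, using $y'$ and the second case of Lemma 6. ∎

### 3.3 The Dirichlet problem

A bar over a time-dependent function denotes its average over $t\in[0,1]$. For $R\in[2,3]$, let $\phi_R$ minimise $\int_{B_R}H(\nabla\phi)$ in $\bar u+W_0^{1,1}(B_R)$. It exists because $H$ is convex and superlinear. Put $v_R=\nabla H(\nabla\phi_R)$ and
$$
e(R)=\int_0^1\!\!\int_{B_R}H(\nabla u_t)-\int_{B_R}H(\nabla\phi_R).
$$
Jensen's inequality and Lemma 9 give
$$0\le e(R)\lesssim\omega(\varepsilon),\qquad\int_{B_R}H(\nabla\phi_R)\lesssim\omega(\varepsilon).\tag{3.4}$$

Vary $\phi_R$ in the direction $\bar u-\phi_R$. Monotone convergence of the difference quotients yields $\int_{B_R}v_R\cdot\nabla(\bar u-\phi_R)\ge0$. Since
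$$F(v_R,\nabla u_t)=H(\nabla u_t)-H(\nabla\phi_R)-v_R\cdot\nabla(u_t-\phi_R),$$
we conclude that
$$
\int_0^1\!\!\int_{B_R}V(b_t,v_R)\lesssim e(R).\tag{3.5}
$$

## 4. The main estimate

**Proposition 10.** For $2\le R<R'\le3$,
$$e(R)\le\tfrac12e(R')+C(R'-R)^{-N}\mathcal E.$$

*Proof.* Put $h=(R'-R)/10$ and $B^k=B_{R+kh}$. Write $e'=e(R')$, $\phi=\phi_{R'}$ and $v=v_{R'}$. The notation $A\lesssim_hA'$ means $A\le Ch^{-N}A'$.

We may assume $\varepsilon\le h^{N_0}/C_0$ for fixed large constants $N_0,C_0$. Otherwise (3.4) already gives $e(R)\lesssim_h\varepsilon^2\omega(\varepsilon)$. The constants in Steps 1–7 do not depend on $N_0$ and $C_0$. Let $\tau\in(0,1]$ be a parameter, to be chosen at the end.

**Step 1. Oscillation of $v$.** By (2.3) with $a=0$ and (3.4), $\omega(|v|)\lesssim h^{-d}\omega(\varepsilon)$ on $B^9$. Since $\omega$ is convex,
$$
|v|\le\varrho/4\ \text{ on }B^9,\qquad\text{where }\varrho:=Ch^{-d}\varepsilon\ge\varepsilon.\tag{4.1}
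$$
By our assumption on $\varepsilon$, we have $\varrho\le\ell$, and every distance of the form $C\ell$ below is less than $h$.

For $z\in B^6$ let $Q(z)=\sup_{z'\in B_\varrho(z)}V(v(z'),v(z))$. We claim that
$$\int_{B^6}Q\lesssim_h\varepsilon^2\omega(\varepsilon).\tag{4.2}$$
Let $|w|\le2\varrho$, and let a superscript $w$ denote translation by $w$. Take a cutoff $\zeta$ supported in $B^7$ and equal to $1$ on $B^6$. Since $\operatorname{div}v=0$,
$$
\int\zeta\,V(v^w,v)=\int\zeta\,(v^w-v)\cdot\nabla(\phi^w-\phi)=-\int(\phi^w-\phi)(v^w-v)\cdot\nabla\zeta.
$$
By (4.1) and (2.2), $\sup_{B^8}|\nabla\phi|\lesssim_hm_0(\varepsilon)$ and $\|\nabla v\|_{L^1(B^8)}\lesssim_h\varepsilon$. So the right side is $\lesssim_h|w|^2\omega(\varepsilon)$. Now apply (2.3) on $B_\varrho(z)$ with $a=v(z)$ and integrate in $z$. This proves (4.2).

We also need a pointwise comparison. If $z\in B^6$, $z'\in B^9$, $|a|\le\varrho/4$ and $|z-z'|\le|b|+r$, then
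$$
V(v(z),v(z'))\lesssim Q(z)+V(b,a)+\omega(r).\tag{4.3}
$$
This is clear if $|z-z'|<\varrho$. Otherwise $r\ge\varrho/2$ or $|b|\ge\varrho/2$. The left side is always $\lesssim\omega(\varrho)$, so (4.3) follows, using Lemma 5(d) in the second case. The choice $a=b=0$ is allowed.

**Step 2. The times $0$ and $1$.** We claim that
$$
\int_{B^5}V(b_0,v)+V(b_1,v)\lesssim_he'+\mathcal E.\tag{4.4}
$$
Fix $t\in(0,\frac12)$ and put $z_t=z+tb_0(z)$. By Lemma 7, the image of $dz\llcorner B^5$ under $z\mapsto z_t$ is at most $2^d\,dx$. So (3.3) gives $b_t(z_t)=b_0(z)$ for a.e. $z$. By (4.3) with $b=b_0(z)$, $a=v(z_t)$ and $r=0$,
$$V(b_0(z),v(z))\lesssim V(b_t(z_t),v(z_t))+Q(z).$$
Integrate in $z$ and $t$, and use (3.5) and (4.2). For $b_1$, use $t\in(\frac12,1)$ and $z_t=z-(1-t)b_1(z)$.

**Step 3. Passing to the plan $\pi$.** Let $\Sigma=\Sigma_{R+3h}$. For a quadruple $(x',x,y,y')$ write
$$r=|x-x'|+|y-y'|,\qquad b=y-x.$$
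Put $\Omega(r)=\sup_{|a|\le\varrho}\omega_a(r)$, so that $\omega\lesssim\Omega$. Then
$$
\Omega(r)\lesssim_h(\delta/\varepsilon)^q\,\omega(\varepsilon)\Big(1+\frac{\omega(r)}{\omega(\delta)}\Big).
$$
Indeed, for $r\le\varrho$ we have $\Omega(r)\lesssim(r/\varrho)^q\omega(\varrho)\lesssim_h(r/\varepsilon)^q\omega(\varepsilon)$ and $(r/\delta)^q\lesssim1+\omega(r)/\omega(\delta)$. For $r\ge\varrho$ we have $\Omega(r)\lesssim\omega(r)$ and $\omega(\delta)\lesssim(\delta/\varepsilon)^q\omega(\varepsilon)$. Thus (3.1) gives
$$\int\Omega(r)\,d\Sigma\lesssim_h\mathcal E.\tag{4.5}$$

We claim that
$$
\int\Big[V(b,v(x))+V(b_0(x'),v(x))+V(b_1(y'),v(x))\Big]d\Sigma\lesssim_he'+\mathcal E.\tag{4.6}
$$
Let $f=V(b_0,v)^{1/2}\mathbf 1_{B^5}$. If $r>0$, apply Lemma 6 to the contact pair $(x,y)$ with $a=v(x')$. For a.e. $z\in B_r(x+2rn)\subset B_{4r}(x')\subset B^5$ we obtain
$$
V(b,v(x'))\lesssim V(b_0(z),v(x'))+\Omega(r)\lesssim f(z)^2+Q(x')+\Omega(r),
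$$
where the second inequality uses (4.3). Take square roots and average over $z$:
$$V(b,v(x'))\lesssim(Mf)^2(x')+Q(x')+\Omega(r).$$
This also holds $\Sigma$-a.e. on $\{r=0\}$, because there $b=b_0(x')$ by (3.3).

Next, (4.3) gives
$$
V(v(x'),v(x))\lesssim Q(x')+\omega(r),\qquad V(v(y'),v(x))\lesssim Q(y')+V(b,v(x))+\omega(r).
$$
The integrand of (4.6) is therefore bounded by a constant times
$$(Mf)^2(x')+V(b_1(y'),v(y'))+Q(x')+Q(y')+\Omega(r).$$
The laws of $x'$ and $y'$ are at most $dx\llcorner B^4$. So (4.6) follows from the $L^2$ maximal inequality, (4.2), (4.4) and (4.5).

**Step 4. The coupling of $x'$ and $y'$ is almost optimal.** Since $G(x,y)=0$,
$$G(x',y')=[c(y'-x')-c(b)]+[u_0(x')-u_0(x)]+[u_1(y)-u_1(y')].$$
The contact pairs starting at $x'$ and ending at $y'$ give
$$
\begin{aligned}
u_0(x')-u_0(x)&\le c(b_0(x')+x'-x)-c(b_0(x')),\\
u_1(y)-u_1(y')&\le c(b_1(y')+y-y')-c(b_1(y')).
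\end{aligned}
$$
By convexity,
$$G(x',y')\le\xi_1\cdot(y'-x'-b)+\xi_2\cdot(x'-x)+\xi_3\cdot(y-y'),$$
where $\xi_1,\xi_2,\xi_3$ are the values of $\nabla c$ at $y'-x'$, at $b_0(x')+x'-x$ and at $b_1(y')+y-y'$.

The three increments sum to zero. We may therefore subtract $\nabla c(a)$ from each $\xi_i$, where $a=v(x)$. With $s=|b-a|+|b_0(x')-a|+|b_1(y')-a|$, Lemma 5(c) gives
$$G(x',y')\lesssim r\,m_a(r+s)\lesssim\tau\,\omega_a(s)+\tau^{-N}\Omega(r).$$

Let $\hat\pi$ be the optimal plan between the $x'$-marginal and the $y'$-marginal of $\Sigma$. Among plans with these marginals, the integrals of $G$ and of the cost differ by a constant. Hence (4.5) and (4.6) give
$$
\Gamma:=\int G\,d\hat\pi\le\int G(x',y')\,d\Sigma\lesssim_h\tau e'+\tau^{-N}\mathcal E.\tag{4.7}
$$

**Step 5. The flux of $\hat\pi$.** From now on $(x,y)$ is distributed according to $\hat\pi$, and $b=y-x$. The marginals of $\hat\pi$ are at most $dx\llcorner B^4$ and equal $dx$ on $B^2$.

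Let $\rho_t$, $j_t$ and $k_t$ be the densities of the images under $X_t$ of $\hat\pi$, $b\,\hat\pi$ and $c(b)\,\hat\pi$. By Lemma 7, $\rho_t\le1$, so all three are bounded. Jensen's inequality and $c(0)=0$ give $c(j_t)\le k_t$. For $\zeta\in C_c^\infty(B^2)$,
$$\int\nabla\zeta\cdot\bar j=\int(\zeta(y)-\zeta(x))\,d\hat\pi=0,$$
so $\operatorname{div}\bar j=0$ in $B^2$.

The law of $(t,X_t)$ is absolutely continuous. So the chain rule and (3.2) hold along almost every trajectory:
$$
\tfrac d{dt}u_t(X_t)=c(b)-F(b,\nabla u_t(X_t)).\tag{4.8}
$$
Integrating gives $\Gamma=\iint F(b,\nabla u_t(X_t))\,dt\,d\hat\pi$. Together with $\rho_t\le1$ and (3.5), this yields
$$P:=\iint V(b,v(X_t))\,dt\,d\hat\pi\lesssim\Gamma+e'.$$

Next take a smooth cutoff $\zeta$ supported in $B^2$ and equal to $1$ on $B^1$. Then
$$
\int\zeta(1-\rho_t)=\int\big[(1-t)\zeta(x)+t\zeta(y)-\zeta(X_t)\big]d\hat\pi\lesssim_h\int|b|^2\,d\hat\pi.
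$$
Always $|b|\le6$. If $|b|\ge\varrho$, convexity of $\omega$ and Lemma 5(d) give
$$\omega(\varepsilon)|b|^2\le\varepsilon|b|\,\omega(|b|)\lesssim\varepsilon V(b,v(X_t)).$$
If $|b|<\varrho$, then $|b|^2\lesssim_h\varepsilon^2$. Therefore
$$
Z:=\omega(\varepsilon)\int_0^1\!\!\int_{B^1}(1-\rho_t)\lesssim_h\varepsilon^2\omega(\varepsilon)+\varepsilon(\Gamma+e').\tag{4.9}
$$

Finally,
$$F(j_t,\nabla\phi)\le\big[k_t+\rho_tH(\nabla\phi)-j_t\cdot\nabla\phi\big]+(1-\rho_t)H(\nabla\phi).$$
The bracket is the density of the image of $F(b,\nabla\phi(X_t))\,\hat\pi$ under $X_t$. Hence
$$
J:=\int_0^1\!\!\int_{B^1}V(j_t,v)\lesssim_hP+Z\lesssim_h\Gamma+e'+\mathcal E.\tag{4.10}
$$

**Step 6. The duality gap.** Define
$$I=\int_0^1H(\nabla u_t)\,dt+\bar k-\bar j\cdot\nabla\bar u.$$
By Jensen's inequality, $I\ge F(\bar j,\nabla\bar u)\ge0$.

The Fenchel inequality gives $-H(\nabla\phi_R)\le\bar k-\bar j\cdot\nabla\phi_R$. Also $\int_{B_R}\bar j\cdot\nabla(\phi_R-\bar u)=0$, because $\bar j$ is bounded and divergence free. So if $\eta$ is a smooth cutoff supported in $B^1$ and equal to $1$ on $B_R$, then
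$$e(R)\le\int_{B_R}I\le\int\eta I.$$

Integrate the derivative of $t\mapsto\eta(X_t)\,(u_t-\bar u)(X_t)$ against $dt\,d\hat\pi$. Both marginals equal $dx$ on the support of $\eta$, so by (3.2) the result is
$$\int\eta\,(u_1-u_0)=-\int_0^1\!\!\int\eta\,H(\nabla u_t).$$
By (4.8), it also equals
$$
\int\eta\,(\bar k-\bar j\cdot\nabla\bar u)-\iint\eta(X_t)F(b,\nabla u_t(X_t))\,dt\,d\hat\pi-\mathcal R,
$$
where $\mathcal R:=\int_0^1\!\int(\bar u-u_t)\nabla\eta\cdot j_t$. This gives the identity
$$
\int\eta I=\iint\eta(X_t)F(b,\nabla u_t(X_t))\,dt\,d\hat\pi+\mathcal R.\tag{4.11}
$$
Consequently $e(R)\le\Gamma+\mathcal R$.

**Step 7. The remainder.** For $z\in B^1$ put $\sigma(z)=\sup_{B_\varrho(z)}|v-v(z)|$. Write $m_v$ and $\omega_v$ for $m_{v(z)}$ and $\omega_{v(z)}$. Then $\omega_v(\sigma)\lesssim Q$.

Let $g$ be the mollification of $H(\nabla\phi)$ at scale $\varrho$. By (4.1) and Lemma 5(e), on $B^1$ we have
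$$
0\le g\lesssim_h\omega(\varepsilon),\qquad|g-H(\nabla\phi)|\le\varrho\,m_v(\sigma),\qquad|\nabla g|\lesssim m_v(\sigma).
$$
The function $\vartheta_t=\bar u-u_t-(t-\frac12)g$ has time average zero, and $\partial_t\vartheta=H(\nabla u_t)-g$. Using Lemma 5(e) and $|b_s|,|v|,\varrho\lesssim\ell$, we obtain
$$|\vartheta_t|\lesssim\ell\int_0^1m_v(|b_s-v|)\,ds+\ell\,m_v(\sigma).$$

The field $v$ does not depend on $t$, while $\vartheta_t$ and $t-\frac12$ have time average zero. So, with integrals over space and time,
$$
\mathcal R=\iint\vartheta_t\nabla\eta\cdot(j_t-v)-\iint(t-\tfrac12)\,\eta\nabla g\cdot(j_t-v)+\iint(t-\tfrac12)\nabla(\eta g)\cdot j_t.
$$

* By Lemma 5(c) with parameter $1$, (3.5) and (4.2), the first term is $\lesssim_h\ell(J+e'+\mathcal E)$.
* By Lemma 5(c) and (4.2), the second term is $\lesssim_h\tau J+\tau^{-N}\mathcal E$.
* For the third term, note that $\int\nabla(\eta g)\cdot j_t=\frac d{dt}\int\eta g\rho_t$ and that $\rho_0=\rho_1=1$ on $B^1$. Integration by parts in $t$ shows that it equals $\iint\eta g(1-\rho_t)\lesssim_hZ$.

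Combining these bounds with (4.7), (4.9), (4.10) and $\varepsilon\le\ell$, we find fixed constants $C_1,N_1$ such that
$$e(R)\le C_1h^{-N_1}\big((\tau+\ell)\,e'+\tau^{-N_1}\mathcal E\big).$$
Choose $\tau=h^{N_1}/(4C_1)$, and take $N_0,C_0$ so large that $\ell\le\tau$. This proves the proposition. ∎

## 5. Proofs of the upper bounds

**Proof of Theorem 3.** Let $N$ be the exponent in Proposition 10. Choose $s\in(0,1)$ with $s^N=3/4$, and put $R_i=3-s^i/2$. Iterating the proposition gives
$$e(5/2)\le2^{-k}e(R_k)+C\sum_{i<k}(2/3)^i\,\mathcal E.$$
By (3.4), $e$ is bounded. Letting $k\to\infty$ gives $e(5/2)\lesssim\mathcal E$.

Now use Steps 1–3 with $R=2$ and $R'=5/2$, so that $h=1/20$. They apply if $\varepsilon_0$ is small. By (4.1), the field $v=v_{5/2}$ satisfies $|v|\lesssim\varepsilon$ on $B_{9/4}$. By Lemma 8, every $(x,y)\in\operatorname{spt}\pi\cap\#_2$ has $x\in B_{R+3h}\subset B_{9/4}$. The first term of (4.6) therefore gives
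$$\int_{\#_2}V(y-x,v(x))\,d\pi\lesssim e(5/2)+\mathcal E\lesssim\mathcal E.\qquad∎$$

**Proof of Theorem 1.** Condition (1.1) implies (A1) and $V\simeq V_p$. It also implies
$$|\nabla c(b)-\nabla c(a)|\simeq(|a|+s)^{p-2}s,\qquad s=|b-a|.$$
The derivative of the logarithm of the right side with respect to $\log s$ lies between $1$ and $p-1$. So (A2) holds with $\alpha=\min(1,p-1)$ and $\beta=\max(1,p-1)$. Thus $q=\min(2,p)$ and $\omega(r)\simeq r^p$.

If $E=0$, take $v=0$. Otherwise apply Theorem 3 with $\omega(\varepsilon)=E$ and $\omega(\delta)=D$. Then $\mathcal E\simeq\Phi_p(E,D)$ and $|\nabla\phi|^{p'}\simeq|v|^p\lesssim E$.

For $p\ge2$, (1.4) follows from $|a-b|^p\le V_p(a,b)$. For $p<2$, either $v=0$, or $\delta<1$ and hence $\pi(\#_2)\lesssim1$. In both cases $\int_{\#_2}(|y-x|+|v|)^p\,d\pi\lesssim E$. Hölder's inequality then gives
$$\int_{\#_2}|y-x-v|^p\,d\pi\lesssim\Phi_p(E,D)^{p/2}E^{1-p/2}\lesssim E^2+E^{1-p/2}D^{p/2}.\qquad∎$$

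**Proof of Corollary 4.** Assume $E>0$, and take $v$ from Theorem 3 with $\omega(\varepsilon)=E$ and $\omega(\delta)=D$. We may assume $\varepsilon<1$. If $\delta\ge\varepsilon$, then $v=0$ and the error is at most $E\le D$. So let $\delta<\varepsilon$, which implies $\pi(\#_2)\lesssim1$.

Let $t\in(0,1)$, $b=y-x$ and $s=|b-v|$. If $s\le t\varepsilon$, then $\omega(s)\le tE$. Otherwise $|v|\lesssim s/t$, and (2.1) gives $\omega(s)\lesssim\omega_v(s+|v|)\lesssim t^{-1-\beta}V(b,v)$. Hence
$$
\int_{\#_2}c(y-x-v)\,d\pi\lesssim\Big(t+t^{-1-\beta}\big(\varepsilon^2+(\delta/\varepsilon)^q\big)\Big)E.
$$
Take $t=\tau/C$ and require $\varepsilon^2\le t^{2+\beta}$. If $(\delta/\varepsilon)^q\le t^{2+\beta}$, the error is at most $\tau E$. Otherwise $E\le C(\tau)D$, and the error is at most $C(\tau)D$. ∎

## 6. Proof of Theorem 2

We give two examples. In both, $\pi$ is induced by a map $T=\mathrm{id}+b$. On $U$ we will have $\lambda=dx$ and $|b|\simeq s$ for a small parameter $s$, and $E\lesssim s^p$.

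In this situation $V_p(b,v)\simeq\Psi(|b-v|)$, where $\Psi(t)=\int_0^t(s+r)^{p-2}r\,dr$ is convex. By Jensen's inequality, for $0<t\le s$,
$$
\int_{B_1}|b-v|\gtrsim t\quad\Longrightarrow\quad\int_{B_1}V_p(b,v)\gtrsim s^{p-2}t^2.\tag{6.1}
$$
If $\operatorname{div}v$ is constant and $\zeta\in C_c^\infty(B_1)$ has integral zero, then
$$
\Big|\int\zeta\operatorname{div}b\Big|\le\|\nabla\zeta\|_\infty\int_{B_1}|b-v|.\tag{6.2}
$$

**The energy term.** Fix $z_0$ with $|z_0|=10$, and write $r=|x-z_0|$ and $n=(x-z_0)/r$. Let $\lambda$ be Lebesgue measure on $\{1<r<20\}$, and let
$$T(x)=z_0+(r^d+s)^{1/d}\,n.$$
Then $\mu=T_\#\lambda$ is Lebesgue measure on an annulus containing $U$, so $D=0$.

The map $T$ is optimal. Indeed $|y-x|\ge\big||y-z_0|-|x-z_0|\big|$ with equality on its graph, and it couples the radii monotonically.

Taylor expansion gives, in $C^1(B_1)$,
$$
b=\Big(\frac sd\,r^{1-d}-\frac{d-1}{2d^2}\,s^2r^{1-2d}\Big)n+O(s^3),
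$$
and therefore
$$\operatorname{div}b=\frac{d-1}{2d}\,s^2r^{-2d}+O(s^3).$$
Fix $\zeta$ with $\int\zeta=0$ and $\int\zeta r^{-2d}\neq0$. By (6.2) and (6.1),
$$\int_{B_1}V_p(b,v)\gtrsim s^{p+2}.\tag{6.3}$$

**The data term.** Let $0<\sigma\le s$. Let $\lambda$ be Lebesgue measure on $[-6,6]^d$, and let
$$T(x)=x+\Big(s+\frac\sigma2\sin\frac{x_1}\sigma\Big)e_1.$$
This map moves only the first coordinate and is increasing in it, so it is optimal.

On $U$, the density of $\mu=T_\#\lambda$ lies in $[2/3,2]$ and has the form $1+f'(x_1)$ with $|f|\le\sigma/2$. Integration by parts gives $|\kappa_\mu-1|\lesssim\sigma$. Together with the trace and Poincaré inequalities, it also gives
$$\Big|\int_U\zeta\,(\mu-\kappa_\mu)\Big|\lesssim\sigma\|\nabla\zeta\|_{L^1(U)}\qquad\text{for all }\zeta\in C^1(\bar U).$$
By the Hahn–Banach theorem there is a field $w$ with $|w|\lesssim\sigma$ such that $\int_U\zeta(\mu-\kappa_\mu)=\int_Uw\cdot\nabla\zeta$ for all such $\zeta$. Use $w$ as the flux along the linear interpolation of the two densities in the Benamou–Brenier formula [S, §6.1]. Both densities are bounded below, so $D\lesssim\sigma^p$.

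Here $\operatorname{div}b=\frac12\cos(x_1/\sigma)$. Fix a nonzero $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$. Take $\zeta=\sigma\chi\,(\cos(x_1/\sigma)-a_\sigma)$, where $a_\sigma=O(\sigma)$ is chosen so that $\int\zeta=0$. Then $|\nabla\zeta|\lesssim1$, and $\int\zeta\operatorname{div}b\simeq\sigma$ for small $\sigma$. By (6.2) and (6.1),
$$\int_{B_1}V_p(b,v)\gtrsim s^{p-2}\sigma^2.\tag{6.4}$$

**Conclusion.** If the first term of $\Phi_p(E_0,D_0)$ is the larger one, use (6.3) with $s=E_0^{1/p}/C$. Otherwise use (6.4) with $\sigma=D_0^{1/p}/C$, taking $s=E_0^{1/p}/C$ if $p\ge2$ and $s=\sigma$ if $p<2$. ∎

## References

[CS] P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*, Birkhäuser, 2004.

[DE] L. Diening, F. Ettwein, Fractional estimates for non-differentiable elliptic systems with general growth, *Forum Math.* 20 (2008).

[GHO] M. Goldman, M. Huesmann, F. Otto, Quantitative linearization results for the Monge–Ampère equation, *Comm. Pure Appl. Math.* 74 (2021); arXiv:1905.09678.

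[GKT] M. Goldman, L. Koch, D. Trevisan, Large-scale regularity theory for optimal $p$-transport maps and application to concentration in the matching problem, arXiv:2611.25660.

[GM] U. Guarnotta, S. Mosconi, A general notion of uniform ellipticity and the regularity of the stress field for elliptic equations in divergence form, *Anal. PDE* 16 (2023), 1955–1988; arXiv:2105.12546.

[GO] M. Goldman, F. Otto, A variational proof of partial regularity for optimal transportation maps, *Ann. Sci. Éc. Norm. Supér.* 53 (2020); arXiv:1704.05339.

[K] L. Koch, Geometric linearisation for optimal transport with strongly $p$-convex cost, arXiv:2303.10760.

[KM] L. V. Kovalev, D. Maldonado, Mappings with convex potentials and the quasiconformal Jacobian problem, *Illinois J. Math.* 49 (2005), 1039–1060.

[KO] L. Koch, F. Otto, Lecture notes on the harmonic approximation to quadratic optimal transport, arXiv:2303.14462.

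[Ko] L. V. Kovalev, Quasiconformal geometry of monotone mappings, *J. London Math. Soc.* 75 (2007).

[Mc] R. J. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997).

[MM] G. Marino, S. Mosconi, Lipschitz regularity for solutions of a general class of elliptic equations, *Calc. Var.* 63 (2024), article 25; arXiv:2304.00657.

[PS] W. Prager, J. L. Synge, Approximations in elasticity based on the concept of function space, *Quart. Appl. Math.* 5 (1947).

[S] F. Santambrogio, *Optimal Transport for Applied Mathematicians*, Birkhäuser, 2015.
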